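\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[authoryear]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\op}{o_{\mathbb{P}}}
\newcommand{\Op}{O_{\mathbb{P}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ent}{Ent}

\title{Network experiments without weak dependence:\\ sequential regression, ordinary standard errors\\ and near-minimax precision}
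\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Standard errors for network experiments usually have to estimate the dependence among exposures, and their theory needs that dependence to be weak. We show that a change of regressor removes both requirements. Visit the units in turn, center each exposure at its conditional mean given the earlier ones, and regress the outcomes on the centered exposures. After conditioning on an auxiliary variable that costs no first-order precision, the coefficient is asymptotically normal and the ordinary heteroskedasticity-robust standard error is conservative. The exposure may be discrete or continuous, and responses may be heterogeneous and nonlinear. The only condition on the network and the design is that the sum of the conditional variances of the exposures grows faster than $\log n$. The target is an average of unit-level effects with known nonnegative weights, and covariate adjustment never reduces asymptotic precision. For the share of treated friends under Bernoulli or complete randomization, the interval has minimax length up to a factor $\log^{3/2}n$ on every network, even against procedures that know the effect to be constant and linear. For binary exposures under any design, the same sum of variances determines the smallest attainable $p$-value up to a logarithmic factor in the exponent.
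\end{abstract}

\section{Introduction}

In a network experiment, one treatment can enter the exposures of many units. The exposures are then dependent even if the treatments are not. \citet{GD} showed how to analyze such experiments by weighted least squares (WLS), building on \citet{AS} and \citet{Leung}. Their procedure needs a network heteroskedasticity and autocorrelation consistent (HAC) covariance estimator, a bandwidth and an eigenvalue correction. Their theory needs overlap and small neighborhoods. They observed that covariate adjustment can hurt, and they left inference for continuous exposures open.

Restrictions on dependence appear throughout this literature. Central limit theorems (CLTs) rest on slowly growing neighborhoods \citep{AS,KMS,Leung}, on graphon structure \citep{LW,PWa}, or on limits to the concentration and overlap of exposure weights \citep{AKM,HSEMP}. Conservative variance estimators are available for very general designs \citep{HMS,PWb,KR}, but a variance bound alone does not justify normal critical values. Randomization tests handle complicated dependence, but they concern sharp or partially sharp hypotheses \citep{AEI,BFT,BH}. Recent optimality theory treats contrasts under a freely chosen design \citep{KHS}, or linear models \citep{BHM}.

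We ask whether regression inference with heterogeneous effects needs weak dependence at all. It does not, provided that the exposure mapping is approximately correct and that the design is allowed to determine the weights on the units. Our proposal is to replace each marginal propensity score by the propensity score conditional on the units visited earlier. We obtain three results.

First, the resulting regression supports normal inference with the Eicker--Huber--White (EHW) standard error. Let $N$ be the sum of the conditional variances of the exposures. With at most polynomially many exposure values, the only condition on the network and the design is $N/\log n\to\infty$ (Theorem \ref{thm:main}). There is no bandwidth, and no condition on degrees, overlap or independence of treatments. The main obstacle is that the variance of the score need not stabilize, in which case the $t$-statistic need not be normal. We construct a random summary of the assignment that fixes this variance but carries too little information to reduce it.

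Second, a weighted regression on covariates never increases the asymptotic variance (Theorem \ref{thm:cov}).

Third, little precision is given up. For linear exposures such as the share of treated friends, a greedy order attains the minimax interval length up to logarithmic factors on every network (Corollary \ref{cor:minimax}). On regular expanders, this gives valid inference for degrees up to $n/\log^3 n$. The HAC theory of \citet{GD} already fails at degree $n^{1/2}$. For binary exposures and arbitrary designs, $N$ measures the evidence available to any valid test (Theorem \ref{thm:evidence}).

Several ingredients come from earlier work. Conditional propensity scores and martingales are standard when treatments are actually assigned over time \citep{BS,Hadad,LZ}. Here the order is a device of the analysis. Recentering an exposure at its marginal mean is the method of \citet{BH}, and our weights are relatives of those in \citet{Yitzhaki} and \citet{LMZ}. Conditioning on an auxiliary variable is used for randomization tests by \citet{AEI} and \citet{BFT}, and \citet{CA} study conditional inference in adaptive experiments. Our entropy argument is in the spirit of the pinning lemma \citep{Montanari,RT}. To our knowledge, its use to stabilize a martingale and the three results above are new.

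\paragraph*{Organization of the paper}
Section \ref{sec:setup} defines the estimand and the assumptions. Section \ref{sec:wls} gives the inference results, Section \ref{sec:cov} adds covariates, and Section \ref{sec:opt} establishes optimality. Section \ref{sec:disc} states the limitations. The appendix contains the proofs.

\paragraph*{Notation}
We write $\|\cdot\|$ for the Euclidean or operator norm and $\|\cdot\|_{\mathrm F}$ for the Frobenius norm. Limits are taken along an arbitrary sequence of networks, designs and potential outcomes as $n\to\infty$. The positive constants $c$ and $C$ may change from line to line and do not depend on $n$, the network or the design.

\section{Framework, estimand and assumptions}\label{sec:setup}

\subsection{Setup of network experiments}

There are $n\ge2$ units joined by a fixed network $A$. The assignment $D$ has a known distribution, the design, which is otherwise arbitrary. The potential outcomes $Y_i(d)$ are fixed, and we observe $Y_i=Y_i(D)$. An exposure mapping gives unit $i$ an exposure $S_i=S(i,D,A)$ with at most $L$ possible values, where $L$ may grow with $n$. We are interested in the effect of a scalar summary $T_i=t_i(S_i)\in[0,1]$. We write $y_i(s)$ for the response of unit $i$ at exposure $s$ and $\rho_i=Y_i-y_i(S_i)$ for the specification error.

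\begin{example}\label{ex:binary}
Let $S_i=T_i$ indicate that unit $i$ has a treated friend. If this mapping is correct, then $\rho_i=0$ and the unit-level effect is $y_i(1)-y_i(0)$.
\end{example}

\begin{example}\label{ex:cont}
Let $T_i^\circ\in[0,1]$ be any real-valued exposure, such as a weighted share of treated friends. Suppose that $Y_i=f_i(T_i^\circ)$ for bounded Lipschitz functions $f_i$ that differ arbitrarily across units. Take $S_i=T_i=n^{-2}\lfloor n^2T_i^\circ\rfloor$ and $y_i=f_i$. Then $L=n^2+1$ and $\max_i|\rho_i|=O(n^{-2})$.
\end{example}

\begin{example}\label{ex:ani}
Suppose that treatments are independent and $T_i$ is a possibly misspecified binary exposure. Let $S_i$ list all treatments within distance $s$ of unit $i$, with $s$ large enough to determine $T_i$, and let $y_i(S_i)=\E(Y_i\mid S_i)$. By Jensen's inequality, $\E|\rho_i|\le\theta_{n,s}$, the approximate neighborhood interference coefficient of \citet{Leung}.
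\end{example}

\subsection{Sequential propensity scores and the estimand}

\begin{definition}
An \emph{ordering} consists of $\sigma$-fields $\F_0\subseteq\dots\subseteq\F_n$ and a random permutation $(i_1,\dots,i_n)$ such that $i_k$ is $\F_{k-1}$-measurable and $S_{i_k}$ is $\F_k$-measurable. The $\sigma$-fields are generated by known functions of $D$ and of the analyst's random numbers. They do not involve the outcomes.
\end{definition}

The simplest ordering takes $i_k=k$ and $\F_k=\sigma(S_1,\dots,S_k)$. From now on a subscript $k$ refers to the unit visited at step $k$. Thus $T_k$ means $T_{i_k}$, and $y_k$ means $y_{i_k}(S_{i_k})$.

Let $\E_k$ denote expectation given $\F_{k-1}$. Let $\kappa_k$ be the conditional law of $S_k$ given $\F_{k-1}$, which is determined by the design. Fix $\eps\in(0,1/4]$ and define
\[
m_k=\E_kT_k,\qquad h_k=T_k-m_k,\qquad v_k=\E_kh_k^2,\qquad w_k=\frac1{\max(v_k,\eps)}.
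\]
We call $N=\sum_kv_k$ the \emph{effective sample size}. Since $4\le w_k\le1/\eps$, the sum $Q=\sum_kw_kv_k$ has the same order as $N$.

Let $s$ and $s'$ be independent draws from $\kappa_k$. The effect of the unit visited at step $k$ is
\begin{equation}\label{eq:tauk}
\tau_k=\frac{\E_k(h_ky_k)}{v_k}
=\frac{\E_k[\{t_{i_k}(s)-t_{i_k}(s')\}\{y_{i_k}(s)-y_{i_k}(s')\}]}{\E_k[\{t_{i_k}(s)-t_{i_k}(s')\}^2]},
\end{equation}
with $\tau_k=0$ if $v_k=0$. It is a convex combination of that unit's slopes between pairs of exposures. The estimand is
\begin{equation}\label{eq:tau}
\tau=Q^{-1}\sum_{k=1}^nw_kv_k\tau_k .
\end{equation}
The weights $w_kv_k=\min(v_k/\eps,1)$ are nonnegative and known. Like the weights of the average effect on the treated, they may depend on the assignment. The choice $\eps=1/4$ gives overlap weights, and a small $\eps$ weights all units with $v_k\ge\eps$ equally.

In Example \ref{ex:binary}, $\tau_k$ is the unit-level effect whenever $v_k>0$. In Example \ref{ex:cont}, it is an average slope of the unit's dose-response function. In Example \ref{ex:ani}, it is the usual exposure contrast taken conditionally on $\F_{k-1}$, with the usual caveats about misspecified mappings. To hold a unit's own treatment fixed, include it in $S_i$ and reveal it before the unit is visited.

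\begin{remark}
Some reweighting is unavoidable on general networks. Suppose that half of the units have a single hub as their only friend, the others form pairs, and treatments are fair coins. In Example \ref{ex:binary}, the responses $y_i(1)$ of the first half are all unobserved with probability $1/2$. The equally weighted effect therefore cannot be estimated consistently, although overlap holds for these units. The pairs still give $N\asymp n$.
\end{remark}

\subsection{Main assumptions}

Let $x_k$ be a covariate vector of fixed dimension, possibly empty. It consists of fixed characteristics of unit $i_k$, and may also contain $1$ and $m_k$.

\begin{assumption}[Outcomes]\label{as:out}
There is a constant $B$ such that:
\begin{itemize}
\item[(a)] $|Y_i(d)|$, $|y_i(s)|$ and $\|x_k\|$ are at most $B$. For $i=i_k$ and all $s,s'$ in the support of $\kappa_k$ with $t_i(s)\ne t_i(s')$, we have $|y_i(s)-y_i(s')|\le B|t_i(s)-t_i(s')|$.
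\item[(b)] $\sum_i\E\rho_i^2\to0$.
\end{itemize}
\end{assumption}

For binary $T_i$, part (a) amounts to bounded outcomes and covariates. Part (b) holds in Examples \ref{ex:binary} and \ref{ex:cont}, and in Example \ref{ex:ani} when $n\theta_{n,s}\to0$.

To describe the variance, put $g_k=w_kh_k(y_k,h_k,x_k^\top)^\top$ and $\nu_k=\E_kg_k=w_kv_k(\tau_k,1,0^\top)^\top$. Define
\[
\nu=\sum_k\nu_k,\qquad \Omega=\sum_k\E_k(g_kg_k^\top),\qquad R=\sum_k\nu_k\nu_k^\top,\qquad \Psi=(N,\nu,\Omega,R).
\]
With $\ell(\gamma)=(1,-\tau,-\gamma^\top)^\top$, let
\begin{equation}\label{eq:sigma}
\sigma^2(\gamma)=\ell(\gamma)^\top(\Omega-R)\,\ell(\gamma),\qquad
\Delta=\ell(\gamma)^\top R\,\ell(\gamma)=\sum_kw_k^2v_k^2(\tau_k-\tau)^2 .
\end{equation}
Here $\sigma^2(\gamma)$ is the accumulated conditional variance of the regression score when the covariates have coefficient $\gamma$. The heterogeneity term $\Delta$ does not depend on $\gamma$.

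\begin{assumption}[Nondegeneracy]\label{as:nd}
For some $c>0$, with probability tending to one, $\min_\gamma\sigma^2(\gamma)\ge cN$. If there are covariates, the covariate block of $\Omega$ also satisfies $\Omega_{xx}\succeq cNI$.
\end{assumption}

This rules out vanishing residuals and collinear covariates.

\section{Sequential regression in network experiments}\label{sec:wls}

\subsection{WLS-based point and variance estimation}

Regress $Y_k$ on $h_k$ with weights $w_k$. The coefficient and its EHW variance estimator are
\begin{equation}\label{eq:wls}
\hat\tau=\frac{\sum_kw_kh_kY_k}{\sum_kw_kh_k^2},\qquad
\hat V=\frac{\sum_kw_k^2h_k^2(Y_k-\hat\tau h_k)^2}{(\sum_kw_kh_k^2)^2}.
\end{equation}
If the exposures are independent with variances at least $\eps$, the simplest ordering gives the estimator displayed in \citet[Section 6]{GD}.

Call an ordering \emph{stable} if $\Psi-\Psi_0=\op(N)$ for some $\F_0$-measurable $\Psi_0$. We start with this condition and remove it in Section \ref{sec:refine}.

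\begin{theorem}\label{thm:stable}
Under Assumptions \ref{as:out} and \ref{as:nd}, if the ordering is stable and $N\to\infty$ in probability, then
\[
\frac{Q(\hat\tau-\tau)}{\sigma(0)}\stackrel{\mathrm d}{\to}\mathcal N(0,1),\qquad
Q^2\hat V=\sigma^2(0)+\Delta+\op(N).
\]
Hence $\hat\tau\pm z_{1-\alpha/2}\hat V^{1/2}$ has length $\Op(N^{-1/2})$ and covers $\tau$ with asymptotic probability at least $1-\alpha$. The coverage tends to $1-\alpha$ if $\Delta=\op(N)$.
\end{theorem}

The bias $\Delta$ is a sum of squares, as in Neyman's analysis without interference. The corresponding bias of the network HAC estimator is an indefinite quadratic form, which is why that estimator needs a correction.

With independent treatments there is an ordering that is easy both to compute and to check.

\begin{proposition}\label{prop:local}
Suppose that treatments are independent, Assumption \ref{as:out}(a) holds, and $S_i$ depends only on the treatments in a set $\mathcal N_i$. Fix an order of the units and a set $\mathcal H$. Let $\F_k$ be generated by the treatments in $\mathcal H\cup\mathcal N_{i_1}\cup\dots\cup\mathcal N_{i_k}$. If the number of pairs $(i,j)$ with $\mathcal N_i\cap\mathcal N_j\not\subseteq\mathcal H$ is $\op(N^2)$, then the ordering is stable.
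\end{proposition}

\begin{example}[Networks with hubs]\label{ex:hub}
Let $T_i$ be the share of treated friends under independent Bernoulli$(p)$ treatments, and let $d_i$ be the degree of unit $i$. Take $\mathcal H=\{j:d_j>\sqrt n\}$ and visit the units by increasing degree. This allocates each $j\notin\mathcal H$ to a friend of lowest degree. The regressor of unit $i$ is
\[
d_i^{-1}\sum_{j\text{ allocated to }i}(D_j-p).
\]
Suppose that the average degree is bounded and a positive fraction of the units have a friend of bounded degree. Then $N\asymp n$. The number of pairs in Proposition \ref{prop:local} is at most $\sum_{j\notin\mathcal H}d_j^2=O(n^{3/2})$. Theorem \ref{thm:stable} thus gives root-$n$ inference from a closed-form regressor, however heavy the tail of the degrees.
\end{example}

\subsection{Removing the stability condition}\label{sec:refine}

Stability can fail, and so can the conclusion of Theorem \ref{thm:stable}. Let $T_i=D_i$ and $Y_i\equiv1$, and assign the first half of the units by fair coins. Leave the second half untreated if the first half has a significant $t$-statistic, and assign it by fair coins otherwise. This is optional stopping, and the limiting coverage under the simplest ordering is below $1-\alpha$.

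The remedy is to reveal at the outset how the conditional laws $\kappa_k$ will turn out, but only through a small random sample of them. Given any ordering and an integer $r$, draw $r$ independent \emph{records}, conditionally on $\F_n$, as follows.
\begin{enumerate}
\item Choose a step $k$ with probability $v_k/N$. Record the unit $i=i_k$, and record $m_k$ and $v_k$ rounded down to multiples of $1/n$.
\item Record one draw $s_0$ from the law $\kappa_k(s)\{t_i(s)-m_k\}^2/v_k$.
\item Record two independent pairs $(s_1,s_2)$ and $(s_3,s_4)$ from the law
\[
\kappa_k(s)\kappa_k(s')\{t_i(s)-t_i(s')\}^2/(2v_k).
\]
\end{enumerate}
Let $Z$ consist of $\lceil N\rceil$ and these records, with no records if $N=0$. The \emph{refined ordering} visits the units in the same order and uses $\F_k'=\F_k\vee\sigma(Z)$. Primes denote quantities computed from it. The construction uses no outcomes and does not change the experiment.

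\begin{theorem}\label{thm:main}
Take any networks, designs and orderings such that
\begin{equation}\label{eq:info}
N/\log(nL)\to\infty\quad\text{in probability},
\end{equation}
and let $r\to\infty$ slowly enough that $r\log(nL)=\op(N)$. Under Assumptions \ref{as:out} and \ref{as:nd}, the refined ordering is stable, satisfies the same assumptions, and has $\Psi'=\Psi+\op(N)$. Consequently,
\[
\liminf_{n\to\infty}\PP\big(|\hat\tau'-\tau'|\le z_{1-\alpha/2}\hat V'^{1/2}\big)\ge1-\alpha,
\]
and the coverage tends to $1-\alpha$ if $\Delta=\op(N)$. Moreover,
\[
\tau'-\tau=\op(1),\qquad N'/N=1+\op(1),\qquad \sigma'(0)/\sigma(0)=1+\op(1).
\]
\end{theorem}

Condition \eqref{eq:info} and the choice of $r$ involve only the design and the network, so the analyst can check them. In Examples \ref{ex:binary} and \ref{ex:cont}, the condition is $N/\log n\to\infty$.

The theorem works because the records play two roles. They are a random sample, so they determine $\Psi/N$ up to an error of order $r^{-1/2}$, whatever the responses are. They also contain only $O\{r\log(nL)\}$ bits, so conditioning on them changes the laws $\kappa_k$ very little in total.

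Under sequential overlap, we recover the equally weighted estimand.

\begin{corollary}\label{cor:ate}
In Theorem \ref{thm:main}, suppose that $y_i(s)=a_i+\beta_it_i(s)$, as in Example \ref{ex:binary}. Suppose also that $v_k\ge2\eps$ for all $k$ and $r\log(nL)=o(n^{1/2})$. Then the coverage statements hold with $n^{-1}\sum_i\beta_i$ in place of $\tau'$.
\end{corollary}

\subsection{A finite-sample interval}

A known bound $B$ gives an interval of the same order of length with no asymptotics, stability or nondegeneracy.

\begin{proposition}\label{prop:finite}
Take $\eps=1/4$. Suppose that Assumption \ref{as:out}(a) holds and $\max_i|\rho_i|\le\rho$. For every ordering and every fixed $\lambda\in(0,1/2]$, with probability at least $1-\alpha$,
\[
\Big|\sum_kh_kY_k-N\tau\Big|<B\big\{\lambda N+\lambda^{-1}\log(2/\alpha)\big\}+n\rho .
\]
\end{proposition}

Let $N_0\ge4\log(2/\alpha)$ be a fixed number and take $\lambda=\{\log(2/\alpha)/N_0\}^{1/2}$. On the event $N\ge N_0$, the resulting interval has half-width at most
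\begin{equation}\label{eq:width}
2B\{\log(2/\alpha)/N_0\}^{1/2}+n\rho/N_0 .
\end{equation}

\section{Regression-based covariate adjustment}\label{sec:cov}

Covariates enter through two further regressions.
\begin{enumerate}
\item Regress $Y_k-\hat\tau h_k$ on $x_k$ with weights $w_k^2h_k^2$, and call the coefficient $\hat\gamma$.
\item Compute \eqref{eq:wls} with $Y_k-x_k^\top\hat\gamma$ in place of $Y_k$, and call the results $\hat\tau_{\mathrm{adj}}$ and $\hat V_{\mathrm{adj}}$.
\end{enumerate}
Let $\sigma_*^2=\min_\gamma\sigma^2(\gamma)$.

\begin{theorem}\label{thm:cov}
Under the conditions of Theorem \ref{thm:stable},
\[
\frac{Q(\hat\tau_{\mathrm{adj}}-\tau)}{\sigma_*}\stackrel{\mathrm d}{\to}\mathcal N(0,1),\qquad
Q^2\hat V_{\mathrm{adj}}=\sigma_*^2+\Delta+\op(N).
\]
Under the conditions of Theorem \ref{thm:main}, the same holds for the refined ordering.
\end{theorem}

Since $\sigma_*\le\sigma(0)$, adjustment never increases the asymptotic variance or the asymptotic length of the interval. This is the guarantee of \citet{Lin}, now for arbitrary networks and designs. Choosing the coefficient to minimize a variance is a familiar idea \citep{CTD}, and \citet[Section 4.4]{GD} mention it as an alternative to WLS. Here the minimization is itself a WLS fit, because the scores are martingale differences and $\Delta$ does not depend on $\gamma$.

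\section{Optimality of the effective sample size}\label{sec:opt}

Conditioning discards variation, so one might fear that $N$ is much too small. We show that it is not.

\subsection{Continuous exposures on an arbitrary network}

For a positive semi-definite $n\times n$ matrix $\Sigma$, define
\begin{equation}\label{eq:nstar}
N_*(\Sigma)=\inf\big\{\tr(\Gamma^{-1}\Sigma):\ \Gamma\succ0,\ \max_i\Gamma_{ii}\le1\big\}.
\end{equation}
This is a squared factorization norm of the kind used in differential privacy \citep{ENU}. Related matrix norms govern the optimal instruments of \citet{BHM} in linear models. The Cauchy--Schwarz inequality and the choice $\Gamma=I$ give
\begin{equation}\label{eq:sandwich}
n^{-1}(\tr\Sigma^{1/2})^2\le N_*(\Sigma)\le\tr\Sigma .
\end{equation}

The next bound applies to all procedures, even when the effect is known to be constant and linear.

\begin{theorem}\label{thm:lower}
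Take any design and any exposure vector $T^\circ\in[0,1]^n$ with covariance matrix $\Sigma$. Suppose that an interval, possibly randomized, covers $\beta$ with probability at least $0.9$ whenever $Y_i=a_i+\beta T_i^\circ$ with $|a_i|\le1$ and $|\beta|\le1$. Then for some such $a$ and $\beta$, with probability at least $1/2$, its length is at least
\[
c\min\big[1,\{N_*(\Sigma)\log n\}^{-1/2}\big].
\]
\end{theorem}

Now let $D\in\{0,1\}^q$ and $T^\circ=WD$, where the rows of $W$ are nonnegative and sum to at most one. This covers shares of treated friends, spatial kernels, bipartite experiments and cluster-level treatments. Round $T^\circ$ to $T$ as in Example \ref{ex:cont}. The \emph{greedy ordering} starts from the trivial $\sigma$-field. At each step it reveals $T_i$ for the unvisited unit with the largest conditional variance, breaking ties by index. It is a nonlinear analogue of pivoted Cholesky factorization.

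\begin{theorem}\label{thm:greedy}
Let $\PP_0$ be the law of independent Bernoulli$(p_j)$ treatments with $p_j\in[c_1,1-c_1]$, and let $\Sigma_0$ be the covariance matrix of $WD$ under $\PP_0$. Suppose that the design satisfies $\PP(D=d)\le n^{c_2}\PP_0(D=d)$ for all $d$. Then for every $W$, with probability at least $1-1/n$, the greedy ordering has
\[
N+1\ge\frac{N_*(\Sigma_0)}{C\log^2n},
\]
where $C$ depends only on $c_1$ and $c_2$.
\end{theorem}

\begin{corollary}\label{cor:minimax}
Let the design be $\PP_0$, or complete randomization of $n$ treatments with treated fraction $p_j\equiv p\in[c_1,1-c_1]$. Write $N_*=N_*(\Sigma_0)$ and fix $\alpha\le0.1$. Consider all responses $Y_i=f_i(T_i^\circ)$ with each $f_i$ bounded by $B\ge2$ and $B$-Lipschitz. For every $W$:
\begin{itemize}
\item[(a)] There is an interval for $\tau$ with finite-sample coverage $1-\alpha$ whose length is at most $C\min(1,N_*^{-1/2}\log n)$ with probability at least $1-1/n$.
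\item[(b)] Every interval with coverage $1-\alpha$ over the constant linear responses in this class has length at least $c\min\{1,(N_*\log n)^{-1/2}\}$, with probability at least $1/2$, for one of them.
\item[(c)] If $N_*/\log^3n\to\infty$ and Assumption \ref{as:nd} holds, the EHW interval from the refined greedy ordering is asymptotically valid and has length $\Op(N_*^{-1/2}\log n)$.
\end{itemize}
\end{corollary}

The bounds differ by a factor of at most $C\log^{3/2}n$. Thus, on every network, allowing heterogeneous nonlinear responses and using ordinary standard errors together cost only logarithmic factors.

\begin{example}[Dense expanders]
Let $A$ be $d$-regular with $d\le n/2$, and suppose that all eigenvalues other than the largest are $O(\sqrt d)$ in absolute value. Take $W=A/d$ and $p_j\equiv p$. The squares of those eigenvalues sum to $nd-d^2$, so their absolute values sum to at least $cn\sqrt d$. Hence \eqref{eq:sandwich} gives $N_*\asymp n/d$. The EHW interval is valid for $d=o(n/\log^3n)$ and has length $\Op\{(d/n)^{1/2}\log n\}$. By part (b), no valid interval shrinks once $d\ge n/\log n$. By contrast, Assumption 6(b) of \citet{GD} requires neighborhoods of average size $o(n^{1/2})$.
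\end{example}

\begin{remark}\label{rem:own}
Under the design $\PP_0$ with $q=n$ and $W_{ii}=0$, Theorem \ref{thm:greedy} and Corollary \ref{cor:minimax} extend to responses $Y_i=f_i(D_i,T_i^\circ)$. One first reveals the treatments of a suitable set of units and then runs the greedy ordering on that set. The estimand is then a spillover effect with own treatment held fixed. The appendix gives the argument.
\end{remark}

\subsection{Binary exposures under an arbitrary design}

A $p$-value is \emph{valid} if $\PP(\mathsf p\le\alpha)\le\alpha$ for all $\alpha$ whenever the outcomes are bounded by $B$ and unaffected by $D$. It may depend on $D$, the outcomes and auxiliary randomness.

\begin{theorem}\label{thm:evidence}
Take any design and any correctly specified binary exposure $S_i=T_i$ satisfying Assumption \ref{as:out}(a). Take any ordering with $\F_k=\sigma(T_{i_1},\dots,T_{i_k})$, and let $\eta\in(0,1)$.
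\begin{itemize}
\item[(a)] For each $\delta\in(0,B]$ there is a valid $p$-value such that, whenever all unit-level effects are at least $\delta$, with probability at least $1-\eta$,
\[
\log(1/\mathsf p)\ge\delta^2N/(8B^2)-\log(4/\eta).
\]
\item[(b)] For every valid $p$-value and all responses, with probability at least $1-3\eta$,
\[
\log(1/\mathsf p)\le\{3N+4\log(1/\eta)+1\}\log(2n).
\]
\end{itemize}
\end{theorem}

For a fixed effect size, $N$ is therefore the amount of evidence in the experiment, up to a factor $\log n$. In particular, if \eqref{eq:info} fails because $N=\Op(\log n)$, no valid test can reach $\log(1/\mathsf p)$ of larger order than $\log^2n$.

\section{Discussion}\label{sec:disc}

Weak dependence is not needed for regression inference in network experiments. It suffices that the exposures contain enough fresh randomness, and the amount they contain also limits every other method, in the senses of Section \ref{sec:opt}. The results have four limitations.

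First, the estimand depends on the ordering, which must be chosen without looking at the outcomes. Outside the setting of Corollary \ref{cor:ate}, it is generally not the equally weighted average. On sparse networks, the H\'ajek estimator of that average can also be more precise, because it uses variation that we condition away.

Second, the specification error must be small. Approximate neighborhood interference is covered through Example \ref{ex:ani}, but a richer exposure reduces $N$ and increases $L$. We do not claim the root-$n$ rate of \citet{Leung} in that case.

Third, the conditional laws are determined by the design but may be expensive to compute. They are explicit in Example \ref{ex:hub}. We do not give polynomial-time algorithms for the greedy ordering or the refinement.

Fourth, optimality at a fixed confidence level is proved only for linear exposures, and only up to logarithms. It cannot hold for all designs. With pairwise independent fair binary exposures supported on $n+1$ assignments, $\E N\le\log(n+1)$ by the chain rule for entropy. The Horvitz--Thompson estimator nevertheless has variance $O(1/n)$.

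\appendix
\section{Proofs}

\subsection{Auxiliary results}

We use two published results.

\begin{lemma}[\citealp{HH}, Corollary 3.1 and the remarks after it]\label{lem:clt}
Let $(X_{nk})$ be a martingale difference array with $\max_k|X_{nk}|\le c_n$ for constants $c_n\to0$. If its conditional variances sum to $1+\op(1)$, then $\sum_kX_{nk}\stackrel{\mathrm d}{\to}\mathcal N(0,1)$.
\end{lemma}

The limit of the conditional variances is constant here, so the $\sigma$-fields need not be nested across $n$.

\begin{lemma}[\citealp{RV}, Corollary 2.4]\label{lem:ball}
Let $X$ have independent coordinates with mean $0$, variance $1$ and absolute value at most $K_0$. There is $c_0>0$, depending only on $K_0$, such that for every nonzero matrix $G$ and every vector $z$,
\[
\PP\big(\|GX-z\|<\tfrac12\|G\|_{\mathrm F}\big)\le2\exp\big(-c_0\|G\|_{\mathrm F}^2/\|G\|^2\big).
\]
\end{lemma}

\begin{lemma}\label{lem:lln}
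Suppose that the ordering is stable and $N\to\infty$ in probability. If $X_k$ is $\F_k$-measurable and $|X_k|\le C|h_k|$, then $\sum_k(X_k-\E_kX_k)=\Op(N^{1/2})$.
\end{lemma}

\begin{proof}
Stability gives an $\F_0$-measurable $N_0\ge1$ with $N/N_0\to1$ in probability. The indicator $I_k=1(v_1+\dots+v_k\le2N_0)$ is $\F_{k-1}$-measurable. By orthogonality of martingale differences, $N_0^{-1/2}\sum_kI_k(X_k-\E_kX_k)$ has second moment at most
\[
C^2\,\E\Big(N_0^{-1}\sum_kI_kv_k\Big)\le2C^2 .
\]
With probability tending to one, every $I_k$ equals one.
\end{proof}

For a fixed unit and a law $\kappa$ of its exposure, let $m$ and $v$ be the mean and variance of $t(s)$ under $\kappa$. Let $\psi(\kappa)$ be the unit's contribution to $\Psi$, so that $\Psi=\sum_k\psi(\kappa_k)$.

\begin{lemma}\label{lem:cont}
Let $H^2=\sum_s\{\kappa'(s)^{1/2}-\kappa(s)^{1/2}\}^2$. If the responses and covariates are bounded by $B$, then
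\[
\|\psi(\kappa')-\psi(\kappa)\|\le C(v^{1/2}H+H^2).
\]
\end{lemma}

\begin{proof}
Write $\kappa'-\kappa=2\sqrt\kappa(\sqrt{\kappa'}-\sqrt\kappa)+(\sqrt{\kappa'}-\sqrt\kappa)^2$. By the Cauchy--Schwarz inequality, every function $f$ satisfies
\begin{equation}\label{eq:hell}
|\E_{\kappa'}f-\E_\kappa f|\le2(\E_\kappa f^2)^{1/2}H+\max_s|f(s)|\,H^2 .
\end{equation}
Put $\delta=2v^{1/2}H+H^2$. Taking $f=t-m$ gives $|m'-m|\le\delta$.

Let $u=(y(s),h,x^\top)^\top$, where a coordinate of $x$ equal to $m$ is written as $t(s)-h$. Let $\varphi(s,h)$ be any entry of $h^2$, $hu$ or $h^2uu^\top$. It is a polynomial in $h$ of degree at most four, with bounded coefficients and no constant term. Hence, for $|h|\le1$, it is bounded by $C|h|$ and is $C$-Lipschitz in $h$. The Lipschitz bound and \eqref{eq:hell} give
\[
\big|\E_{\kappa'}\varphi\{s,t(s)-m'\}-\E_\kappa\varphi\{s,t(s)-m\}\big|\le C|m'-m|+C\delta\le 2C\delta .
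\]
Every entry of $\psi$ is a product of at most four bounded factors. Each factor is either one of these expectations or the weight $w$, which is a Lipschitz function of $v$. The claim follows.
\end{proof}

The next lemma is a form of the usual duality for factorization norms.

\begin{lemma}\label{lem:dual}
For every positive semi-definite $\Sigma$ there is a probability vector $\pi$ such that, with $\Pi=\diag(\pi)$,
\[
N_*(\Sigma)\le2\big\{\tr(\Pi^{1/2}\Sigma\Pi^{1/2})^{1/2}\big\}^2 .
\]
\end{lemma}

\begin{proof}
First let $\Sigma\succ0$. The trace above equals $\phi(\pi)=\tr(\Sigma^{1/2}\Pi\Sigma^{1/2})^{1/2}$. For $\pi$ with positive entries, put
\[
\Gamma^\circ=\Sigma^{1/2}(\Sigma^{1/2}\Pi\Sigma^{1/2})^{-1/2}\Sigma^{1/2}.
\]
Then $\partial\phi/\partial\pi_i=\Gamma^\circ_{ii}/2$, $\sum_i\pi_i\Gamma^\circ_{ii}=\phi$ and $\tr\{(\Gamma^\circ)^{-1}\Sigma\}=\phi$.

Maximize $\phi$ over probability vectors with all $\pi_i\ge1/(2n)$. At a maximizer, every $j$ with $\pi_j>1/(2n)$ has $\Gamma^\circ_{jj}=\max_i\Gamma^\circ_{ii}$, since otherwise moving mass away from $j$ would increase $\phi$. These indices carry at least half of the mass, so $\max_i\Gamma^\circ_{ii}\le2\phi$. Therefore $\Gamma=\Gamma^\circ/(2\phi)$ is feasible in \eqref{eq:nstar} and has value $2\phi^2$.

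For singular $\Sigma$, apply this to $\Sigma+\eta I$ and note that $N_*(\Sigma)\le N_*(\Sigma+\eta I)$. Then let $\eta\downarrow0$ along a subsequence on which $\pi$ converges.
\end{proof}

\subsection{Proofs of the results in Sections \ref{sec:wls} and \ref{sec:cov}}

\begin{proof}[Proof of Theorems \ref{thm:stable} and \ref{thm:cov} for a stable ordering]
Theorem \ref{thm:stable} is the case with no covariates, so we prove Theorem \ref{thm:cov}. By \eqref{eq:tauk}, $|\tau_k|\le B$. All entries of $\Psi/N$ are bounded. Since $\Delta$ does not depend on $\gamma$, the minimizer of $\sigma^2(\gamma)$ is
\[
\gamma_*=\Omega_{xx}^{-1}(\Omega_{xy}-\tau\Omega_{xh}).
\]
By Assumption \ref{as:nd}, $\|\gamma_*\|\le C$ with probability tending to one. Put $\ell=\ell(\gamma_*)$ and $M=\sum_k(g_k-\nu_k)$.

\emph{Step 1: sample moments.} Lemma \ref{lem:lln} gives
\[
M=\Op(N^{1/2}),\qquad\sum_kg_kg_k^\top=\Omega+\Op(N^{1/2}),\qquad\sum_kh_k^2=\Op(N).
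\]
Let $\hat g_k$ be $g_k$ with $Y_k$ in place of $y_k$. By Assumption \ref{as:out}(b),
\[
\sum_k\|\hat g_k-g_k\|\le C\Big(\sum_kh_k^2\Big)^{1/2}\Big(\sum_i\rho_i^2\Big)^{1/2}=\op(N^{1/2}).
\]
Since $g_k$ and $\hat g_k$ are bounded, it follows that
\begin{equation}\label{eq:moments}
\sum_k\hat g_k=\nu+M+\op(N^{1/2}),\qquad\hat\Omega:=\sum_k\hat g_k\hat g_k^\top=\Omega+\op(N).
\end{equation}

\emph{Step 2: linearization.} The estimator $\hat\tau$ is the ratio of the first two coordinates of $\sum_k\hat g_k$, and $\tau$ is the same ratio for $\nu$. Hence $\hat\tau-\tau=\op(1)$ and $\sum_kw_kh_k^2=Q\{1+\op(1)\}$. Also,
\[
\hat\gamma=\hat\Omega_{xx}^{-1}(\hat\Omega_{xy}-\hat\tau\hat\Omega_{xh})=\gamma_*+\op(1).
\]
The definition of $\tau$ gives $\ell(\gamma)^\top\nu=0$ for every $\gamma$. Therefore
\begin{equation}\label{eq:lin}
\Big(\sum_kw_kh_k^2\Big)(\hat\tau_{\mathrm{adj}}-\tau)=\ell(\hat\gamma)^\top\sum_k\hat g_k=\ell^\top M+\op(N^{1/2}).
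\end{equation}

\emph{Step 3: normality.} The quantities $\ell$ and $\sigma_*^2/N$ are Lipschitz functions of $\Psi/N$ on any bounded set where $Q/N$ and the eigenvalues of $\Omega_{xx}/N$ are bounded below. Apply the same formulas to $\Psi_0$ to obtain $\F_0$-measurable $\ell_0$ and $\sigma_0$. Stability and Assumption \ref{as:nd} give $\ell_0-\ell=\op(1)$ and $\sigma_0/\sigma_*=1+\op(1)$.

Choose constants $\omega_n\to\infty$ with $\PP(\sigma_0\ge\omega_n)\to1$. On the event that the formulas are undefined, $\|\ell_0\|$ exceeds a large constant, or $\sigma_0<\omega_n$, reset $\ell_0=0$ and $\sigma_0=\omega_n$. This event belongs to $\F_0$ and has vanishing probability.

The variables $\ell_0^\top(g_k-\nu_k)/\sigma_0$ are now martingale differences bounded by $C/\omega_n$. Their conditional variances sum to
\[
\ell_0^\top(\Omega-R)\ell_0/\sigma_0^2=1+\op(1).
\]
By Lemma \ref{lem:clt}, $\ell_0^\top M/\sigma_0\stackrel{\mathrm d}{\to}\mathcal N(0,1)$. Since $(\ell-\ell_0)^\top M=\op(N^{1/2})$ and $\sigma_*^2\ge cN$ with probability tending to one, \eqref{eq:lin} gives the CLT.

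\emph{Step 4: the standard error.} Let $\hat\ell=(1,-\hat\tau_{\mathrm{adj}},-\hat\gamma^\top)^\top$, so that $\hat\ell=\ell+\op(1)$. By \eqref{eq:moments} and \eqref{eq:sigma},
\[
\Big(\sum_kw_kh_k^2\Big)^2\hat V_{\mathrm{adj}}=\hat\ell^\top\hat\Omega\hat\ell=\ell^\top\Omega\ell+\op(N)=\sigma_*^2+\Delta+\op(N).
\]
The claims about coverage and length follow from $\Delta\ge0$, $\sigma_*^2+\Delta=\Op(N)$ and $Q\ge4N$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:local}]
By independence, $\psi(\kappa_k)$ is a bounded function of the treatments in $\mathcal N_{i_k}$. Given $\F_0$, two such terms are independent unless their sets intersect outside $\mathcal H$. Each entry of $\Psi$ therefore has conditional variance at most $C$ times the stated number of pairs. Take $\Psi_0=\E(\Psi\mid\F_0)$ and apply Chebyshev's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} and of the last claim of Theorem \ref{thm:cov}]
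We work on the event $N>0$, whose probability tends to one.

\emph{Step 1: $Z$ nearly determines $\Psi$.} Consider one record, first with $m_k$ and $v_k$ unrounded. For the recorded unit $i$, define
\[
u=\big(y_i(s_0),\,t_i(s_0)-m_k,\,x_k^\top\big)^\top,\qquad
\zeta=\Big(\frac{y_i(s_1)-y_i(s_2)}{t_i(s_1)-t_i(s_2)},\,1,\,0^\top\Big)^\top .
\]
Define $\tilde\zeta$ in the same way from $(s_3,s_4)$. The denominators are nonzero by the choice of sampling law, and these vectors are bounded by Assumption \ref{as:out}(a).

Condition on $\F_n$ and on the chosen step $k$. By \eqref{eq:tauk} and the definitions of the sampling laws, the three variables
\[
w_k\zeta,\qquad w_k^2uu^\top,\qquad w_k^2v_k\zeta\tilde\zeta^\top
\]
have means $\nu_k/v_k$, $\E_k(g_kg_k^\top)/v_k$ and $\nu_k\nu_k^\top/v_k$, respectively. Step $k$ is chosen with probability $v_k/N$. Given $\F_n$ alone, the means are therefore $\nu/N$, $\Omega/N$ and $R/N$.

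These variables are bounded and Lipschitz in $(m_k,v_k)$, so rounding changes them by $O(1/n)$. After rounding they are fixed functions of the record. The functions involve the unknown responses, which is harmless because they are used only in this proof. Average them over the $r$ records, multiply by $\lceil N\rceil$, and use $\lceil N\rceil$ as the first component. This gives a $\sigma(Z)$-measurable $\Psi_0$. By Chebyshev's inequality,
\begin{equation}\label{eq:pin}
\|\Psi_0-\Psi\|/N=\Op(r^{-1/2}+n^{-1}+N^{-1})=\op(1).
\end{equation}

\emph{Step 2: $Z$ carries little information.} The variable $Z$ takes at most $(n+1)\{(n+1)^3L^5\}^r$ values. Its Shannon entropy thus satisfies $\Ent(Z)\le Cr\log(nL)$.

Let $H_k$ be the distance of Lemma \ref{lem:cont} between $\kappa_k'$ and $\kappa_k$. The squared Hellinger distance is at most the Kullback--Leibler divergence. The expected divergence of $\kappa_k'$ from $\kappa_k$ is the mutual information of $S_k$ and $Z$ given $\F_{k-1}$. Hence
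\[
\E H_k^2\le\Ent(Z\mid\F_{k-1})-\Ent(Z\mid\F_{k-1},S_k)\le\Ent(Z\mid\F_{k-1})-\Ent(Z\mid\F_k).
\]
The right side telescopes. With $K=\sum_kH_k^2$, we obtain
\begin{equation}\label{eq:K}
\E K\le\Ent(Z)\le Cr\log(nL),\qquad\text{so that}\qquad K=\op(N).
\end{equation}

\emph{Step 3: conclusion.} Both orderings visit the same unit at each step. Lemma \ref{lem:cont} and the Cauchy--Schwarz inequality give
\[
\|\Psi'-\Psi\|\le C\sum_k(v_k^{1/2}H_k+H_k^2)\le C\{(NK)^{1/2}+K\}=\op(N).
\]
In particular, $N'/N\to1$ in probability. Together with \eqref{eq:pin}, this gives $\Psi'-\Psi_0=\op(N')$. Since $\Psi_0$ is $\F_0'$-measurable, the refined ordering is stable.

The support of $\kappa_k'$ lies in that of $\kappa_k$ almost surely, so Assumption \ref{as:out} carries over. (If $x_k$ contains $m_k$, enlarge $B$ by one.) The quantities $\tau$, $\Delta/N$, $\sigma^2(0)/N$ and $\sigma_*^2/N$ are Lipschitz in $\Psi/N$ on the sets described in Step 3 of the previous proof. Hence each changes by $\op(1)$, and Assumption \ref{as:nd} carries over with a smaller constant. Now apply the results for stable orderings.
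\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ate}]
We have $\tau_k'=\beta_{i_k}$ whenever $v_k'>0$, and $w_k'v_k'=1$ unless $v_k'<\eps$. If $v_k'<\eps$, then $|v_k'-v_k|\ge\eps$, so Lemma \ref{lem:cont} forces $H_k\ge c$. There are therefore at most $CK$ such steps, and $K=\op(n^{1/2})$ by \eqref{eq:K}. Also $|\beta_i|\le B$ by Assumption \ref{as:out}(a). Thus $\tau'-n^{-1}\sum_i\beta_i=\op(n^{-1/2})$. This is negligible because $\sigma'(0)/Q'\ge cn^{-1/2}$ with probability tending to one.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:finite}]
Let $X_k=(h_ky_k-v_k\tau_k)/B$. Then $\E_kX_k=0$, $|X_k|\le2$ and $\E_kX_k^2\le v_k$. Since $e^x\le1+x+x^2$ for $|x|\le1$, we have $\E_ke^{\pm\lambda X_k}\le e^{\lambda^2v_k}$. Hence
\[
\E\exp\Big(\pm\lambda\sum_kX_k-\lambda^2N\Big)\le1 .
\]
Apply Markov's inequality at level $2/\alpha$ for each sign. Finally, $\sum_kv_k\tau_k=N\tau$ because $\eps=1/4$, and $|\sum_kh_k\rho_k|\le n\rho$.
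\end{proof}

\subsection{Proofs of the results in Section \ref{sec:opt}}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Write $N_*=N_*(\Sigma)$ and choose a feasible $\Gamma$ with $\tr(\Gamma^{-1}\Sigma)\le2N_*$. Put
\[
s^2=\frac1{8\log(200n)},\qquad\delta=\min\Big(\frac12,\frac{s}{10N_*^{1/2}}\Big).
\]
Draw $\xi\sim\mathcal N(0,s^2\Gamma)$ independently of $D$. The event $\max_i|\xi_i|\le1/2$ fails with probability at most $2n\exp\{-1/(8s^2)\}=0.01$.

For $\beta\in\{0,\delta\}$, set $a=\xi-\beta\,\E T^\circ$, and let $P_\beta$ be the resulting law of the data. On the event above, $(a,\beta)$ is admissible. The interval therefore contains $\beta$ with $P_\beta$-probability at least $0.89$.

Given $D$, the outcome vector is $\mathcal N\{\beta(T^\circ-\E T^\circ),s^2\Gamma\}$. The Kullback--Leibler divergence between $P_\delta$ and $P_0$ is thus
\[
\delta^2\tr(\Gamma^{-1}\Sigma)/(2s^2)\le0.01 .
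\]
By Pinsker's inequality, their total variation distance is below $0.08$. Under $P_0$, the interval then contains both $0$ and $\delta$ with probability at least $0.70$. With probability at least $0.69$, it does so and $a$ is admissible. Hence some admissible $a$ gives length at least $\delta$ with probability at least $1/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:greedy}]
Take $\pi$ from Lemma \ref{lem:dual} for $\Sigma_0$. Define
\[
X_j=\frac{D_j-p_j}{\{p_j(1-p_j)\}^{1/2}},\qquad G=\Pi^{1/2}W\diag\{p_j(1-p_j)\}^{1/2}.
\]
Let $s_1\ge s_2\ge\cdots$ be the singular values of $G$, with $s_j=0$ beyond its rank. Since $GG^\top=\Pi^{1/2}\Sigma_0\Pi^{1/2}$ and $T_i^\circ\in[0,1]$,
\begin{equation}\label{eq:sv}
N_*(\Sigma_0)\le2\Big(\sum_js_j\Big)^2,\qquad\sum_js_j^2\le\frac14 .
\end{equation}

\emph{Step 1: the realized atoms are not too small.} The $\sigma$-field $\F_l$ has at most $L^l$ atoms, where $L=n^2+1$. Those of probability less than $(2nL)^{-l}$ have total probability at most $(2n)^{-l}$. Sum over $l\ge1$. With probability at least $1-1/n$, for every $k$ the realized atom $E_k$ of $\F_{k-1}$ satisfies $\PP(E_k)\ge(2nL)^{-(k-1)}$. We work on this event.

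\emph{Step 2: such an atom retains variance.} Visited units have conditional variance zero, so the greedy rule gives $v_k=\max_i\Var(T_i\mid E_k)$. Rounding changes an exposure by at most $n^{-2}$. Hence
\begin{equation}\label{eq:vbar}
\bar v_k:=2v_k+2n^{-4}\ge\sum_i\pi_i\Var(T_i^\circ\mid E_k)=\E\big\{\|GX-\E(GX\mid E_k)\|^2\mid E_k\big\}.
\end{equation}

Take $c_0$ from Lemma \ref{lem:ball} under $\PP_0$. Choose an integer $b\le C\log n$ with $e^{c_0b}\ge4n^{c_2}\cdot2nL$. Fix $k$, put $j=kb$, and suppose that $s_j>0$. Let $G_j$ be obtained from $G$ by replacing each singular value $s_l$ with $\min(s_l,s_j)$. Then $G_j$ is $G$ multiplied on the left by a contraction, $\|G_j\|=s_j$ and $\|G_j\|_{\mathrm F}^2\ge js_j^2$. By Lemma \ref{lem:ball}, every $z$ satisfies
\[
\PP\big(\|G_jX-z\|<\tfrac12\|G_j\|_{\mathrm F}\mid E_k\big)\le n^{c_2}(2nL)^{k-1}\cdot2e^{-c_0kb}\le\frac12 .
\]
Take $z=\E(G_jX\mid E_k)$. Then \eqref{eq:vbar} gives
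\[
\bar v_k\ge\frac18\|G_j\|_{\mathrm F}^2\ge\frac{kb\,s_{kb}^2}{8}.
\]
This bound is trivial if $s_{kb}=0$, so it holds for all $k\le n$.

\emph{Step 3: summation.} Group the singular values into blocks of length $b$. By \eqref{eq:sv} and the Cauchy--Schwarz inequality,
\[
\sum_js_j\le\sum_{j<b}s_j+b\sum_{k=1}^ns_{kb}
\le\frac{\sqrt b}2+\sqrt{8b}\sum_{k=1}^n\Big(\frac{\bar v_k}{k}\Big)^{1/2}
\le\frac{\sqrt b}2+\Big\{8b(1+\log n)\sum_k\bar v_k\Big\}^{1/2}.
\]
Since $\sum_k\bar v_k=2N+2n^{-3}$, \eqref{eq:sv} yields $N_*(\Sigma_0)\le C(N+1)\log^2n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:minimax}]
Under complete randomization, $\PP\le(n+1)\PP_0$, because $np$ is a mode of the binomial distribution. The covariance matrix of $T^\circ$ is then at most $2\Sigma_0$. For both designs, Theorem \ref{thm:greedy} therefore applies and $N_*(\Sigma)\le2N_*$. Part (b) follows from Theorem \ref{thm:lower}.

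For part (a), let $N_0=N_*/(2C\log^2n)$, with $C$ from Theorem \ref{thm:greedy}. If $N_0<4\log(2/\alpha)$, report $[-B,B]$. Otherwise $N\ge N_0$ with probability at least $1-1/n$. Proposition \ref{prop:finite} and \eqref{eq:width} then apply with $\rho=Bn^{-2}$.

For part (c), Theorem \ref{thm:greedy} gives $N/\log n\to\infty$ in probability. Apply Theorem \ref{thm:main} with $L=n^2+1$.
\end{proof}

\begin{proof}[Proof of Remark \ref{rem:own}]
Let $G$ be as in the proof of Theorem \ref{thm:greedy}, and note that its diagonal is zero. Let $\mathcal H$ contain each index independently with probability $1/2$. The matrix with entries $G_{ij}1(i\in\mathcal H,\,j\notin\mathcal H)$ has mean $G/4$. The sum of singular values is a convex function, so for some fixed $\mathcal H$ this matrix has singular values summing to at least $\sum_js_j/4$.

Take $S_i=(D_i,T_i)$ and let $\F_0$ be generated by the treatments in $\mathcal H$. Run the greedy rule over $\mathcal H$, and reveal all of $D$ at the end of its last step. Then $D_{i_k}$ is $\F_{k-1}$-measurable at every step, so Assumption \ref{as:out}(a) holds when each $f_i$ is bounded and Lipschitz in its second argument. Conditionally on $\F_0$, the proof of Theorem \ref{thm:greedy} applies to the submatrix and gives the same bound with $16C$ in place of $C$. The proof of Corollary \ref{cor:minimax} is unchanged.
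\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:evidence}]
(a) Take $\lambda=\delta/(4B)$ and
\[
\mathsf p=\min\Big\{1,\;2\exp\Big(\lambda^2N-\frac\lambda B\Big|\sum_kh_kY_k\Big|\Big)\Big\}.
\]
Proposition \ref{prop:finite} with $\tau=0$ and $\rho=0$ shows that $\mathsf p$ is valid. If all effects are at least $\delta$, the same proposition shows that, with probability at least $1-\eta$,
\[
\sum_kh_kY_k/B\ge3\lambda N-\lambda^{-1}\log(2/\eta).
\]
On this event, $\log(1/\mathsf p)\ge2\lambda^2N-\log(4/\eta)$, which is the claim.

(b) We count prediction mistakes, as in online learning \citep{Littlestone}. Call step $k$ a mistake if $T_k\ne1(m_k\ge1/2)$, and let $J$ be the number of mistakes. The conditional probability of a mistake is $\min(m_k,1-m_k)\le2v_k$. Hence $\E(2^Je^{-2N})\le1$. By Markov's inequality, with probability at least $1-\eta$,
\begin{equation}\label{eq:J}
J\le3N+2\log(1/\eta).
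\end{equation}

Let $P(t)=\PP(T=t)$, where $T$ is the vector of all exposures. The set of steps with mistakes determines $T$. At most $n^j$ vectors in the support therefore have $J=j$, and
\begin{equation}\label{eq:atom}
\PP\big\{P(T)<\tfrac12\eta(2n)^{-J}\big\}\le\sum_{j\ge0}n^j\cdot\tfrac12\eta(2n)^{-j}=\eta .
\end{equation}

Fix a vector $t$ in the support. Consider the null population in which unit $i$ has outcome $y_i(t_i)$ under every assignment. On the event $T=t$, it produces the same data as the true population. Validity thus gives
\[
\PP\{\mathsf p\le\eta P(t),\,T=t\}\le\eta P(t).
\]
Summing over $t$ shows that $\mathsf p>\eta P(T)$ with probability at least $1-\eta$. Combine this with \eqref{eq:J} and \eqref{eq:atom}. With probability at least $1-3\eta$,
\[
\log(1/\mathsf p)\le\log(2/\eta^2)+J\log(2n)\le\{3N+4\log(1/\eta)+1\}\log(2n).\qedhere
\]
\end{proof}

\end{document}
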